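\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\zp}{\mathbb{Z}_{p}}
\newcommand{\fp}{\mathbb{F}_{p}}
\newcommand{\fun}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\prim}{{\textstyle\int}}

\begin{document}
\title{Integration on $p$-adic superspaces and Frobenius.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Schwarz and Shapiro that a
smooth projective variety over $\zp$ ($p$ odd) has the same de Rham
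cohomology as its Grassmann neighborhood in projective space. The
functions on the neighborhood are never classified. Instead an
arbitrary function is integrated by parts.
\end{abstract}

\section{Introduction.}

Let $V\subset\Proj^n$ be a smooth projective variety over $\zp$.
Raising the homogeneous coordinates to the $p$th power usually moves
$V$, so it is not evident that Frobenius acts on $H_{dR}(V)$. The
remedy of crystalline theory \cite{BO} is to pass to a thickening of
$V$ with divided powers. Schwarz and Shapiro \cite{SS} discovered
that if spaces are viewed as functors on suitable Grassmann rings,
then the naive infinitesimal neighborhood $\widetilde X_V$ of $V$ in
$\Proj^n$ serves the same purpose. It is visibly stable under
Frobenius, and their main theorem \cite[Theorem 4.16]{SS} states that
for odd $p$
$$H_{dR}(V)\simeq DR_{\zp}(\widetilde X_V).$$

The difficulty is that a function on $\widetilde X_V$ is by
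definition just a natural transformation. In \cite{SS} all such
transformations are shown to be, locally, divided power series. This
is done by a combinatorial induction on the number of Grassmann
generators, extended first to multiples of $p$, then to families, and
then to several variables \cite[4.7--4.10, 4.12, 4.13]{SS}. Only then
can a homotopy be written down, coefficient by coefficient. The
companion paper \cite{SS2} outlines the same argument and refers to
\cite{SS} for the classification; we know of no other proof. The
short proof of the crystalline comparison by Bhatt and de Jong
\cite{BdJ} starts from divided power envelopes, so it does not remove
this step.

The goal of the present paper is to prove the theorem with no
classification at all. We use no result of \cite{SS}. Apart from
basic properties of smooth and \'etale maps and of sheaf cohomology,
we quote only the Jacobian criterion and the theorem on formal
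functions, both stated where they are needed.

As in \cite{SS}, the prime $p$ is odd (except in
Sec.~\ref{even}), functors are covariant, and varieties are of finite
type.

\subsection{Summary of the argument.}

Locally $\widetilde X_V$ is the product of $V$ with several copies of
the functor $N$ of even nilpotent elements (Lemma \ref{product}).
\emph{Any} function $G$ of a variable $y\in N$ has a derivative,
defined by
$$G(y+\alpha\beta)=G(y)+\alpha\beta\,\partial G(y)
\qquad(\alpha,\beta\text{ odd}),$$
and therefore it has a primitive, given by integration by parts:
$$\prim G=y\,G-\frac{y^2}{2!}\,\partial G
+\frac{y^3}{3!}\,\partial^2G-\dots$$
This series terminates at each point (Lemma \ref{gamma}). The
primitive is unique up to a constant provided that the functions of
the remaining variables have no torsion (Lemma \ref{primitive}). The
usual proof of the Poincar\'e lemma now applies (Lemma
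\ref{poincare}), and absence of torsion is all that has to be carried
from one variable to the next. The comparison is Theorem \ref{main},
and the Frobenius action is Corollary \ref{frob}. The further results
of \cite{SS}, on crystalline cohomology and the Hodge filtration, are
not treated here.

\subsection{Sources of the constructions.}

The definitions are those of \cite{SS}. So is the outer frame of the
proof: the local product decomposition, Lemma \ref{yoneda}, and the
use of formal functions (credited there to Ogus). The test elements
$pt+\sum\alpha_i\beta_i$ also occur in \cite[Lemma 4.9]{SS}. Divided
powers in exterior algebras are classical \cite{Cartan}, as is the
exponential of an even element as a product of linear factors
\cite{Chevalley}. Lemma \ref{gamma} adapts this exponential to obtain
directly the part of \cite[Theorem 2.2]{SS} that we need.
Differentiating by means of square-zero increments, and basing
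calculus on the existence of unique primitives, are ideas of
synthetic differential geometry \cite{Kock}. The series for $\prim G$
goes back to Johann Bernoulli. Our contribution is the observation
that these devices prove the Poincar\'e lemma for arbitrary natural
transformations (Sec.~\ref{integration}).

\section{Grassmann rings.}

\begin{definition}
The objects of the category $\Lambda$ are the Grassmann rings
$C=B[\theta_1,\dots,\theta_r]$ on odd generators $\theta_i$, where
$B$ is a finitely generated commutative ring such that $p$ is
nilpotent in $B$ and $B/pB$ is reduced. All ring homomorphisms that
respect the parity decomposition $C=C^0\oplus C^1$ are morphisms.
\end{definition}

Each $C$ is a $\zp$-algebra, and its odd elements have square zero.
Let $N(C)$ be the set of nilpotent elements of $C^0$. It is a
nilpotent ideal of $C^0$ with quotient $\bar C=B/pB$, and it consists
of the sums $pb+\sum_I b_I\theta^I$, where $b,b_I\in B$ and $I$ runs
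over the nonempty sets of even size. In particular every $y\in N(C)$
can be written (in many ways) as
\begin{equation}\label{decomp}
y=pe+\alpha_1\beta_1+\dots+\alpha_k\beta_k,
\qquad e\in C^0,\quad \alpha_i,\beta_i\in C^1.
\end{equation}

\begin{definition}
A function on a functor $S:\Lambda\to Sets$ is a natural family of
maps $S(C)\to C$. The ring of all functions is denoted by $\fun(S)$.
\end{definition}

\begin{remark}
We will often adjoin new even or odd variables to $C$. This does not
lead out of $\Lambda$, and a point $s\in S(C)$ keeps its name over
the larger ring. If a polynomial in the new variables depends
naturally on $s$, then its coefficients are functions on $S$. By
naturality, identities between values of functions survive when the
new variables are specialized to elements of the same parity.
\end{remark}

The following Lemma provides the functions $y^n/n!$.

\begin{lemma}\label{gamma}
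There are even functions $\gamma_0=1,\gamma_1,\gamma_2,\dots$ on $N$
such that for $n\geq1$, $y\in N(C)$ and $\alpha,\beta\in C^1$
$$\gamma_n(0)=0,\qquad
\gamma_n(y+\alpha\beta)=\gamma_n(y)+\alpha\beta\,\gamma_{n-1}(y),$$
and such that for each $y$ only finitely many $\gamma_n(y)$ are
nonzero.
\end{lemma}

\begin{proof}
For $n\geq 1$ we have $\ord_p n!\leq (n-1)/(p-1)$. As $p$ is odd, the
numbers $p^n/n!$ lie in $p\zp$ and tend to $0$. So for $e\in C^0$ the
series $\exp(peT)=\sum_{n\geq0}(p^n/n!)e^nT^n$ is a polynomial in
$T$. As a function of $e$ it takes sums to products, and it equals
$1$ if $pe=0$; hence it depends only on $pe$. Define
$E:N(C)\to C^0[T]$ by
$$E\Big(pb+\sum_I b_I\theta^I\Big)
=\exp(pbT)\prod_I(1+b_I\theta^IT).$$
Since $(\theta^I)^2=0$, the map $E$ takes sums to products.
Furthermore $E(pe)=\exp(peT)$ for even $e$, and
$E(\alpha\beta)=1+\alpha\beta T$ for odd $\alpha,\beta$. Indeed, both
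sides take sums to products in each of $e,\alpha,\beta$ separately,
and they agree when these are monomials $b\theta^I$. Thus for any
expression \eqref{decomp}
\begin{equation}\label{exp}
E(y)=\exp(peT)\prod_i(1+\alpha_i\beta_iT),
\end{equation}
which shows that $E$ commutes with all morphisms of $\Lambda$. Take
for $\gamma_n(y)$ the coefficient of $T^n$ in $E(y)$.
\end{proof}

\section{Superspaces and their neighborhoods.}

A $p$-adic superspace is a functor $\Lambda\to Sets$ which on reduced
$\fp$-algebras is given by a variety, called its body. We need two
examples. Fix a closed embedding $V\subset P$ of smooth varieties
over $\zp$, the main case being $P=\Proj^n$, and let $V_0$ be the
special fiber of $V$.

\begin{definition}
For an open $U\subset V$ put
$$X_U(C)=U(C^0),\qquad
\widetilde X_U(C)=\{q\in P(C^0)\mid \bar q\in U(\bar C)\},$$
where $\bar q$ is the reduction of $q$ modulo $N(C)$. The superspace
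$\widetilde X_V$ is the Grassmann neighborhood of $V$ in
$P$.\footnote{In \cite{SS} points of $\Proj^n$ are written as
unimodular rows up to units. Over a standard affine chart these are
the usual scheme-theoretic points, and only small open sets matter
for the sheaves defined below.}
\end{definition}

Both $X_V$ and $\widetilde X_V$ have body $V_0$. The superspaces
$X_U\subset\widetilde X_U$ are their parts lying over $U\cap V_0$,
and depend only on this intersection.

Let us call $U$ \emph{adapted} if $U=V\cap U'$ for an affine open
$U'\subset P$ that has an \'etale map $(x,y):U'\to\A^m\times\A^c$ for
which $U$ is the subscheme $y=0$. The Jacobian criterion
\cite[II, Th\'eor\`eme 4.10]{SGA} says that such maps exist near
every point of $V$. Hence the adapted sets form a basis of the
topology of $V$.

\begin{lemma}\label{product}
If $U$ is adapted, then $\widetilde X_U\simeq X_U\times N^c$, with
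$X_U$ corresponding to $X_U\times 0$.
\end{lemma}

\begin{proof}
The ideal $N(C)$ is nilpotent, so every $q\in\widetilde X_U(C)$ lies
in $U'(C^0)$. By the unique lifting property of \'etale maps, to give
$q$ is to give a point $\bar q\in U(\bar C)$, a lift of $x(\bar q)$
to $C^0$, and a lift of $y(\bar q)=0$ to $C^0$. The last datum is an
element of $N(C)^c$, and it vanishes exactly when $q\in X_U(C)$. So
the first two data amount to a point of $X_U(C)$.
\end{proof}

\noindent\textbf{Example.} If $V$ is the origin of $\Proj^1$ then
$\widetilde X_V=N$. This is the superspace called $\widetilde{pt}$ in
\cite{SS}.

\section{De Rham cohomology.}

For a functor $Z$ on $\Lambda$ put $\Pi TZ(C)=Z(C[\xi])$, where $\xi$
is a new odd variable. Given $s\in\Pi TZ(C)$, denote by $s^\eta$ and
$s^u$ its images under the substitutions $\xi\mapsto\xi+\eta$ and
$\xi\mapsto u\xi$. Here $\eta$ is another odd variable and $u$ is an
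even unit.

\begin{definition}
A form on $Z$ is a function $\omega$ on $\Pi TZ$. It has degree $k$
if $\omega(s^u)=u^k\omega(s)$ identically, and its differential is
defined by
$$\omega(s^\eta)=\omega(s)+\eta\,d\omega(s).$$
The resulting complex is denoted by
$\Omega^\bullet(Z)$.\footnote{Writing $\eta$ on the right changes $d$
only by a sign depending on parity. There are no forms of negative
degree, since for an indeterminate $u$ the value $\omega(s^u)$ is a
polynomial in $u$.}
\end{definition}

\begin{definition}
Let $\Omega^\bullet_{X_V}$ and $\Omega^\bullet_{\widetilde X_V}$ be
the complexes of sheaves on $V_0$ associated to
$U\cap V_0\mapsto\Omega^\bullet(X_U)$ and
$U\cap V_0\mapsto\Omega^\bullet(\widetilde X_U)$.\footnote{It is
noted in \cite{SS} that these presheaves are already sheaves. We do
not need this.} Their hypercohomology groups are denoted by
$DR_{\zp}(X_V)$ and $DR_{\zp}(\widetilde X_V)$.
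\end{definition}

On $X_V$ one recovers the usual forms, completed at $p$.

\begin{lemma}\label{yoneda}
Let $U=\Spec A$ be adapted and let $\Omega_A$ be the de Rham algebra
of $A$ over $\zp$. Then
$\fun(\Pi TX_U)=\varprojlim_j\Omega_A/p^j\Omega_A$, compatibly with
the grading, the differential and restriction to smaller $U$. In
particular $\fun(\Pi TX_U)$ is torsion free.
\end{lemma}

\begin{proof}
A point of $\Pi TX_U(C)$ is a homomorphism $A\to C[\xi]^0$. These are
exactly the maps $a\mapsto\phi(a)+\xi\,\phi(da)$, where
$\phi:\Omega_A\to C$ is a parity preserving homomorphism. The rings
$\Omega_A/p^j=(A/p^j)[dx_1,\dots,dx_m]$ belong to $\Lambda$, so
$\Pi TX_U=\varinjlim_j\Hom_\Lambda(\Omega_A/p^j,-)$, and the Yoneda
Lemma gives the formula, naturally in $U$. For $w\in\Omega_A^k$ one
has $\phi^u(w)=u^k\phi(w)$ and
$\phi^\eta(w)=\phi(w)+\eta\,\phi(dw)$, as is seen on the generators
$a$ and $da$. This identifies the grading and the differential.
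Finally $\Omega_A$ is flat over $\zp$, so its $p$-adic completion is
torsion free.
\end{proof}

\subsection{Integration along $N$.}\label{integration}

Let $S$ be any functor on $\Lambda$ and let $F\in\fun(S\times N)$. If
$\alpha,\beta$ are new odd variables, then
$F(s,y+\alpha\beta)-F(s,y)$ vanishes both for $\alpha=0$ and for
$\beta=0$. So there is a unique $\partial F\in\fun(S\times N)$ with
\begin{equation}\label{derivative}
F(s,y+\alpha\beta)=F(s,y)+\alpha\beta\,\partial F(s,y).
\end{equation}
By specialization this holds for all odd elements $\alpha,\beta$. The
operator $\partial$ obeys the Leibniz rule because
$(\alpha\beta)^2=0$, and $\partial\gamma_n=\gamma_{n-1}$ by Lemma
\ref{gamma}. For $G\in\fun(S\times N)$ define
\begin{equation}\label{bernoulli}
\prim G=\sum_{n\geq0}(-1)^n\gamma_{n+1}(y)\,\partial^nG.
\end{equation}
The sum is finite at every point. It is therefore a function on
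$S\times N$, and \eqref{derivative} can be applied to it term by
term.

\begin{lemma}\label{primitive}
Suppose that $\fun(S)$ is torsion free. Then so is $\fun(S\times N)$,
and for all $F,G\in\fun(S\times N)$
$$\partial\prim G=G,\qquad \prim\partial F=F-F(s,0).$$
\end{lemma}

\begin{proof}
The first formula is the telescoping sum
$$\partial\prim G=\sum_{n\geq0}(-1)^n
\big(\gamma_n\,\partial^nG+\gamma_{n+1}\,\partial^{n+1}G\big)=G.$$

Next, for $H\in\fun(S\times N)$ and $k\geq0$ consider the polynomial
$$H(s,\,pt+\alpha_1\beta_1+\dots+\alpha_k\beta_k)$$
in a new even variable $t$ and new odd variables $\alpha_i,\beta_i$.
Its coefficients are functions on $S$. By \eqref{decomp} these
coefficients, taken for all $k$, determine $H$. So $\fun(S\times N)$
embeds additively in a product of copies of $\fun(S)$, and is torsion
free.

Now take $H=\prim\partial F-F+F(s,0)$, so that $\partial H=0$ and
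$H(s,0)=0$. By \eqref{derivative} the polynomial above equals
$H(s,pt)=\sum_n f_n(s)t^n$, and it is unchanged by
$t\mapsto t+\alpha\beta$. This means that $nf_n=0$, hence $f_n=0$ for
$n\geq1$. Also $f_0=H(s,0)=0$. Thus $H=0$.
\end{proof}

\begin{lemma}\label{poincare}
Let $Z$ be a functor on $\Lambda$ with $\fun(\Pi TZ)$ torsion free.
Then $\fun(\Pi T(Z\times N))$ is torsion free, and restriction to
$Z\times0$ is a homotopy equivalence
$\Omega^\bullet(Z\times N)\to\Omega^\bullet(Z)$.
\end{lemma}

\begin{proof}
Put $S=\Pi TZ$. The elements of $N(C[\xi])$ are the sums
$y+\xi\sigma$ with $y\in N(C)$ and $\sigma\in C^1$, so a form on
$Z\times N$ is a function of $(s,y,\sigma)$. Taking for $\sigma$ a
new odd variable, we see that each form is uniquely
$$\omega=F(s,y)+\sigma\,G(s,y),\qquad F,G\in\fun(S\times N).$$
The first claim now follows from Lemma \ref{primitive}.

Let $\delta$ be the differential in the direction of $Z$, that is,
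$F(s^\eta,y)=F(s,y)+\eta\,\delta F(s,y)$. The substitution
$\xi\mapsto\xi+\eta$ takes $(s,y,\sigma)$ to
$(s^\eta,y+\eta\sigma,\sigma)$. By \eqref{derivative} and
$\sigma^2=0$ we get
$$d\omega=\delta F+\sigma\,(\partial F-\delta G).$$
Expanding $G(s^\eta,y+\alpha\beta)$ in the two possible orders shows
that $\delta$ commutes with $\partial$. It also commutes with
multiplication by $\gamma_n(y)$, hence with $\prim$. Set
$h\omega=\prim G$. Then by Lemma \ref{primitive}
$$dh\omega+hd\omega
=\big(\delta\prim G+\sigma G\big)
+\big(\prim\partial F-\prim\delta G\big)
=\omega-F(s,0).$$
The operator $h$ has degree $-1$: the substitution $\xi\mapsto u\xi$
takes $(s,y,\sigma)$ to $(s^u,y,u\sigma)$, so if $\omega$ has degree
$k$ then $G$, and with it each term of \eqref{bernoulli}, is
multiplied by $u^{k-1}$. Finally, $F(s,0)$ is the restriction of
$\omega$ to $Z\times0$, pulled back along the projection
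$Z\times N\to Z$. So this pullback, which is a right inverse to
restriction, is also a left inverse up to homotopy.
\end{proof}

\subsection{The comparison and the action of Frobenius.}

We can now prove the main result.

\begin{theorem}\label{main}
Let $p$ be odd and let $V\subset P$ be a closed embedding of smooth
varieties over $\zp$. Then restriction is a quasi-isomorphism
$\Omega^\bullet_{\widetilde X_V}\to\Omega^\bullet_{X_V}$. If $V$ is
proper, in particular if $P=\Proj^n$, then there is a canonical
isomorphism
$$H_{dR}(V)\simeq DR_{\zp}(\widetilde X_V).$$
\end{theorem}

\begin{proof}
Let $U$ be adapted. By Lemma \ref{yoneda} we may apply Lemma
\ref{poincare} successively to $Z=X_U\times N^j$ for
$j=0,\dots,c-1$. By Lemma \ref{product} the outcome is that the
restriction $\Omega^\bullet(\widetilde X_U)\to\Omega^\bullet(X_U)$ is
a homotopy equivalence. Since the adapted sets form a basis, the map
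of complexes of sheaves is a quasi-isomorphism on every stalk. Thus
$DR_{\zp}(\widetilde X_V)\simeq DR_{\zp}(X_V)$.

By Lemma \ref{yoneda}, $\Omega^\bullet_{X_V}$ is the $p$-adic
completion of $\Omega^\bullet_{V/\zp}$. The theorem on formal
functions \cite[4.1.7 and 5.1.2]{EGA} states that for a coherent
sheaf $\mathcal F$ on a proper $\zp$-scheme $V$ the maps
$H^i(V,\mathcal F)\to H^i(V_0,\varprojlim_j\mathcal F/p^j\mathcal F)$
are bijective. Applied to the sheaves $\Omega^k_{V/\zp}$, it shows
that completion induces an isomorphism on the $E_1$ terms of the
Hodge--de Rham spectral sequences. Hence
$H_{dR}(V)\simeq DR_{\zp}(X_V)$.
\end{proof}

\begin{cor}\label{frob}
For a smooth projective $V\subset\Proj^n$ over $\zp$, the map
$Fr:(x_0:\dots:x_n)\mapsto(x_0^p:\dots:x_n^p)$ induces an
endomorphism of $H_{dR}(V)$.
\end{cor}

\begin{proof}
Modulo $p$ the map $Fr$ is the absolute Frobenius, which preserves
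$V_0$ and each of its open subsets. So $Fr$ acts on every
$\widetilde X_U$, and therefore on $DR_{\zp}(\widetilde X_V)$.
\end{proof}

\subsection{The even prime.}\label{even}

It is observed in \cite[Sec.~4.2]{SS} that the homotopy does not
exist for $p=2$. We close by checking that Theorem \ref{main} itself
fails in that case, already when $V$ is a point of $\Proj^1$ and
$\widetilde X_V=N$. (Grassmann generators are still required to have
square zero.)

The proof of Lemma \ref{gamma} still yields the functions $\gamma_n$,
but $E(y)$ is now a power series. The order $\ord_2(2^m/m!)$ is the
number of ones in the binary expansion of $m$, so it tends to
infinity along $m=2^k-1-j$ for each fixed $j$. By \eqref{exp} the sum
$G=\sum_{k\geq1}\gamma_{2^k-1}$ is therefore finite at every point,
and $\sigma G$ is a closed $1$-form on $N$. Suppose that it equals
$dF$. Then the polynomials $F(2t)\in(\mathbb Z/2^i)[t]$, $i\geq1$,
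fit together into a series over $\mathbb Z_2$ whose coefficients tend
to $0$, and by \eqref{derivative} its derivative is $2G(2t)$. For
$m=2^k$ the coefficient of $t^m$ in this series is then $2^m/m!$,
which has order $1$ for every $k$, a contradiction. So
$DR^1_{\mathbb Z_2}(\widetilde X_V)\neq0$, whereas $H^1_{dR}(V)=0$.

\end{document}
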